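\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.85in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\di}{div}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{dfn}[lem]{Definition}

\title[Traveling waves for the Muskat problem in the large]{Traveling waves for the one-phase Muskat problem in the large: existence, uniqueness, and global stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a horizontally periodic layer of fluid in a porous medium of any dimension, driven by gravity and by an external pressure of arbitrary size that travels at an arbitrary speed. We use the saturated-unsaturated formulation, which agrees with the classical Muskat problem as long as the Rayleigh-Taylor sign condition holds. For every mean depth above a threshold, which is bounded independently of the speed, we prove that there is exactly one traveling wave and that every solution of the same mass converges to it exponentially fast, whatever its initial data. If the wave is classical and satisfies the strict Rayleigh-Taylor condition, then every solution becomes classical in finite time and converges in all Sobolev norms. In particular, the small waves of Nguyen and Tice and the slow waves of Brownfield and Nguyen are globally stable.
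\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time dynamics of a fluid in a porous medium whose surface is forced by a traveling pressure. Let $d\ge 1$ and $n=d+1$. We write points of $D=\T^d\times(0,\infty)$ as $z=(x,y)$, where $\T^d=\R^d/2\pi\mathbb{Z}^d$ carries its Lebesgue measure normalized to one. The fluid rests on the impermeable bed $\Sigma_0=\{y=0\}$ and fills the region $\Omega_\eta=\{0<y<\eta(t,x)\}$ under the free surface $\Sigma_\eta$. It obeys Darcy's law with unit gravity, and the ambient pressure is $\varphi(x-\gamma te_1)$. Throughout the paper the speed $\gamma\in\R$ and the profile $\varphi\in C^\infty(\T^d)$ are arbitrary. In the frame that moves with the forcing, the one-phase Muskat problem reads
\begin{equation}\label{muskat}
\begin{cases}
\Delta q=0&\text{in }\Omega_\eta,\\
q=\eta+\varphi&\text{on }\Sigma_\eta,\\
\p_t\eta=\gamma\p_1\eta-N\cdot\nab q&\text{on }\Sigma_\eta,\\
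\p_yq=0&\text{on }\Sigma_0,
\end{cases}
\end{equation}
where $-\nab q$ is the fluid velocity and $N=(-\nab\eta,1)$. By a \emph{classical solution} we mean one with $0<\eta\in C^1_{t,x}\cap C_tC^{1,\alpha}_x$ for some $\alpha>0$. Traveling waves are the solutions that do not depend on $t$.

The rigorous theory of forced viscous traveling waves began with Leoni and Tice \cite{LT}. For Darcy flow, Nguyen and Tice \cite{NT} constructed locally unique waves for small forcing, and proved that the small periodic waves of \eqref{muskat} attract small perturbations. They left open the question of uniqueness in the large. Brownfield and Nguyen \cite{BN} single out two problems for the theory: to construct large waves from large forces, and to decide their stability. They obtain large waves for small $|\gamma|$ and show that these attract small perturbations. Global continuation has produced connected sets of waves with surface tension \cite{Ng} and, for $d=1$, without it \cite{NS}. These sets are not shown to reach every forcing amplitude, and uniqueness and stability are not addressed. See \cite{BaN} for related results on Stokes and Navier-Stokes flow. For the unforced problem there is a global theory for large data \cite{DGN,DGN3,AK,STT}. We know of no such theory for \eqref{muskat} with nonconstant $\varphi$, however small.

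There is a structural reason for this. The excess of the fluid pressure over the ambient pressure is $p=q-y-\varphi$, and the parabolicity of \eqref{muskat} is governed by the Rayleigh-Taylor condition
\begin{equation}\label{RT}
-\p_yp\ge0\quad\text{on }\Sigma_\eta .
\end{equation}
Without forcing, \eqref{RT} follows from the maximum principle (see \cite{NP}). With forcing, $\Delta p=-\Delta\varphi$ changes sign and this argument is lost. A theory for all data must therefore say what happens when the pressure tries to drop below the ambient one. The standard answer in porous media is that the medium desaturates. One introduces the saturation $\chi$ and solves
\begin{equation}\label{sat}
\begin{cases}
\p_t\chi=\di(\nab p+\chi V)&\text{in }D,\\
0\le\chi\le1,\quad p\ge0,\quad p(1-\chi)=0&\text{in }D,\\
\p_yp+\chi=0&\text{on }\Sigma_0,
\end{cases}
\qquad V=(\beta(x),1),\quad \beta=\gamma e_1+\nab\varphi .
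\end{equation}
For constant $V$ this is the formulation of the dam problem in \cite{Alt,BKS,Gil}. With a variable drift it also describes congested motion \cite{MRS,AKY}. A classical solution obeying \eqref{RT} solves \eqref{sat} with $\chi=\one_{\Omega_\eta}$, and it is the only solution with its initial data (Proposition \ref{classical} and Corollary \ref{comparison}).

From now on the words \emph{solution} and \emph{wave}, when unqualified, refer to \eqref{sat}; see Definition \ref{def_sol}. The conserved mass $b=\int_D\chi$ is the mean depth. A solution \emph{covers the bed} if, on bounded time intervals, $p$ has a positive lower bound near $\Sigma_0$. Our first result gives existence and uniqueness of waves in the large.

\begin{thm}[Proved in Section \ref{sec_wave_proof}]\label{thm_wave}
Let $\Bf$ be the set of $b>0$ for which some traveling wave of mass $b$ covers the bed, and let $\Lambda=\norm{\nab\varphi}_{L^\infty}$.
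\begin{enumerate}
\item There is a traveling wave of every mass $b>0$.
\item The set $\Bf$ is a half-line. It contains every $b>C_d\,\Lambda(1+\Lambda)^{(d+1)/2}$, where $C_d$ depends only on $d$. It also contains the mean depth of every classical wave that satisfies \eqref{RT}.
\item For $b\in\Bf$ there is exactly one traveling wave $(\chi_*,p_*)$ of mass $b$. Both $\chi_*$ and $p_*$ are nonincreasing in $y$ and nondecreasing in $b$.
\end{enumerate}
\end{thm}

The main theorem says that this wave attracts everything.

\begin{thm}[Proved in Section \ref{sec_stab_proof}]\label{thm_stab}
Let $b\in\Bf$. There is $\lambda=\lambda(d,\gamma,\varphi,b)>0$ with the following property. Let $H_0>0$ and let $\chi_0$ be any measurable function of mass $b$ with $0\le\chi_0\le\one_{\{y<H_0\}}$. Then \eqref{sat} has a global solution with initial data $\chi_0$, and every such solution satisfies
\begin{equation}\label{decay}
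\norm{\chi(t)-\chi_*}_{L^1}\le Ce^{-\lambda t}\norm{\chi_0-\chi_*}_{L^1},\qquad
\norm{p(t)-p_*}_{L^\infty}\le Ce^{-\lambda t}
\end{equation}
for every, respectively almost every, $t>0$. Here $C=C(d,\gamma,\varphi,b,H_0)$.
\end{thm}

Our third result returns to the classical problem.

\begin{thm}[Proved in Section \ref{sec_smooth_proof}]\label{thm_smooth}
Let $\eta_*$ be any classical traveling wave for which \eqref{RT} is strict, and let $b$ be its mean depth. Then $\eta_*\in C^\infty(\T^d)$. There is $T=T(d,\gamma,\varphi,b,H_0)$ such that every solution in Theorem \ref{thm_stab} is given for $t\ge T$ by $\chi(t)=\one_{\Omega_{\eta(t)}}$, where $\eta$ is a classical solution of \eqref{muskat}, and
\begin{equation}
\norm{\eta(t)-\eta_*}_{H^s(\T^d)}\le C_se^{-\lambda t/2}\quad\text{for all } s\ge0\text{ and }t\ge T .
\end{equation}
\end{thm}

We add several comments.
\begin{enumerate}
\item The condition \eqref{RT} is strict whenever $|\nab q|<1$ on the surface. So Theorem \ref{thm_smooth} applies to the waves of \cite{NT} for small smooth $\varphi$, and to those of \cite{BN} for arbitrary smooth $\varphi$ and small $|\gamma|$. It removes the smallness of the perturbation from both stability theorems. The initial fluid region may be tall, overhanging, disconnected, or only partly saturated.
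\item Theorem \ref{thm_wave} implies that, in every dimension, \eqref{muskat} has at most one classical wave of given mean depth that obeys \eqref{RT}. Classical waves that violate \eqref{RT} are not covered by our results. In general the wave $(\chi_*,p_*)$ is allowed to have an unsaturated zone above the subgraph $\{p_*>0\}$, and we do not determine for which parameters this zone is empty.
\item Some condition on $b$ is necessary. If $\gamma=0$, each connected component of $\{y+\varphi<c\}$ is a steady pool. When $\varphi$ has two strict local minima, a small mass can be shared between two pools in infinitely many ways.
\item We treat only periodic waves. The stability of the solitary waves of \cite{NT} is not considered.
\end{enumerate}

We now describe the proof of Theorem \ref{thm_stab}. For $\gamma\ne0$ the drift $V$ is not the gradient of a function on $D$, and even for $\gamma=0$ its potential is not convex, so the convexity arguments of \cite{AKY} do not apply. We cannot linearize either, since the wave is not known to be smooth. What remains is that the flow contracts $L^1$. To gain a fixed factor we must show that the excess $(\chi-\chi_*)^+$ and the deficit $(\chi-\chi_*)^-$ meet and cancel. Gravity forces each of them to be felt at the bed through the pressure, but only on average in time, and a priori they could take turns.

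The main idea is that the crest of the wave rules this out. Every wave in Theorem \ref{thm_wave}(3) has, near its top, a piece of smooth free boundary with dry medium above it (Proposition \ref{crest}). This piece stores a pressure impulse as a displacement of the surface and returns it during a fixed length of time. The result is a Harnack inequality which holds at almost every time and is linear in the size of the perturbation (Proposition \ref{harnack}). An overlap argument in the spirit of Doeblin's theorem for Markov chains then gives \eqref{decay}.

Two tools are adapted from earlier work. Contraction in $L^1$ for equations like \eqref{sat} is due to Carrillo \cite{Car} and Igbida \cite{Igb}, under other boundary conditions. We prove the version we need by the duality method, as used in \cite{PQV}. The regularity of the crest and Theorem \ref{thm_smooth} rest on the fact that flat fronts are $C^{1,1/2}$ (Theorem \ref{flat}). Its proof follows the scheme of De Silva \cite{DS} and of Chang-Lara and Guillen \cite{CG}, who treated Hele-Shaw flow without drift, and from whom we take the planar fronts of variable speed. Other regularity results with drift are in \cite{KZ,Zh}. We give a full proof because our solutions may have unsaturated zones and $\di V$ has no sign.

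We write $f^\pm=\max\{\pm f,0\}$ and $D_H=\T^d\times(0,H)$. Pairs of functions are ordered componentwise, and inequalities between measurable functions hold almost everywhere.

\section{Problem reformulations}

\subsection{The saturated-unsaturated formulation}

\begin{dfn}\label{def_sol}
A pair $(\chi,p)$ is admissible if $0\le\chi\le1$, $p\ge0$, and $p(1-\chi)=0$. A solution of \eqref{sat} is an admissible pair such that, on each bounded time interval, $\chi$ vanishes for large $y$, $\chi$ is weakly continuous in time with values in $L^2(D)$, $p\in L^2_tH^1(D)$, and
\begin{equation}\label{weak}
\Big[\int_D\chi\xi\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_D\chi\,\p_t\xi-(\nab p+\chi V)\cdot\nab\xi
\end{equation}
for all $t_1<t_2$ and all $\xi\in C^\infty([t_1,t_2]\times\overline D)$. A traveling wave is a time-independent solution.
\end{dfn}

\begin{prop}\label{classical}
Let $\eta$ be a classical solution satisfying \eqref{RT}, and extend $p=q-y-\varphi$ by zero. Then $(\one_{\Omega_\eta},p)$ is a solution that covers the bed.
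\end{prop}
\begin{proof}
The function $\p_yp=\p_yq-1$ is harmonic, equals $-1$ on $\Sigma_0$, and is nonpositive on $\Sigma_\eta$. Hence $\p_yp<0$ and $p>0$ in $\Omega_\eta\cup\Sigma_0$. The field $-(\nab p+V)=-\nab q-\gamma e_1$ is divergence free, is tangent to $\Sigma_0$, and transports $\Sigma_\eta$. The transport theorem gives \eqref{weak}.
\end{proof}

On the saturated set the equation is elliptic, in the following sense.

\begin{lem}\label{complement}
Let $(\chi,p)$ be a solution. For almost every $t$ we have $\int_D(\nab p+\chi V)(t)\cdot\nab\xi=0$ for all $\xi\in H^1(D)$ with $\xi\ge0$ and $\xi(1-\chi(t))=0$.
\end{lem}
\begin{proof}
Let $t>0$ be a Lebesgue point of $\nab p+\chi V\in L^2_tL^2_z$. The function $s\mapsto\int\chi(s)\xi$ is differentiable at $s=t$ and has a maximum there. Its derivative is minus the stated integral.
\end{proof}

We also need local notions. Given a smooth drift $U(t,z)$ on an open subset of space-time, an admissible pair with $p,\nab p\in L^2_{loc}$ is a \emph{local solution}, \emph{subsolution}, or \emph{supersolution} if the distribution $\p_t\chi-\di(\nab p+\chi U)$ is zero, nonpositive, or nonnegative. All our barriers have the form $\chi=\one_{\{\ell>0\}}$, $p=f(t,\ell^+)$. Here $\ell$ is smooth in $z$ and Lipschitz in $t$, $\nab\ell\ne0$, and $f(t,\cdot)$ is smooth with $f(t,0)=0$. For such a pair,
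\begin{equation}\label{barrier}
\p_t\chi-\di(\nab p+\chi U)=\big(\p_t\ell-f'(t,0)|\nab\ell|^2-U\cdot\nab\ell\big)\,\delta_0(\ell)-\big(\Delta[f(t,\ell)]+\di U\big)\one_{\{\ell>0\}}.
\end{equation}
We call the two brackets the \emph{front term} and the \emph{bulk term}. No regularity of $f$ in $t$ is needed.

\subsection{Hodograph reformulation}\label{sec_hodo}

Suppose that $\eta$ is classical and $\p_yp<0$ on $\Sigma_\eta$. As in \cite{KN}, define $Y(t,x,\varrho)$ for small $\varrho\ge0$ by $p(t,x,Y)=\varrho$, so that $Y|_{\varrho=0}=\eta$. At each time, $\int_{\T^d}\p_t\eta\,\psi|_{\Sigma_\eta}+\int_{\Omega_\eta}(\nab p+V)\cdot\nab\psi=0$ for all $\psi\in C^1$. We take $\psi=\xi(x,p)$, with $\xi$ supported near $\varrho=0$, and change variables. This gives
\begin{equation}\label{hodo}
\int_{\T^d}\p_t\eta\;\xi|_{\varrho=0}\,dx+\iint\mathcal{A}(x,\nab Y)\cdot\nab\xi\,dx\,d\varrho=0,
\end{equation}
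where $\nab=\nab_{x,\varrho}$ and
\[
\mathcal{A}(x,\nab Y)=\Big(\nab_xY-Y_\varrho\beta,\ -\frac{1+|\nab_xY|^2}{Y_\varrho}+\beta\cdot\nab_xY-1\Big).
\]
The derivative $\mathcal{A}'$ of $\mathcal{A}$ in its second argument has the quadratic form
\[
(\mathsf{a},\mathsf{b})\mapsto|\mathsf{a}-\mathsf{b}\nab_xY/Y_\varrho|^2+\mathsf{b}^2/Y_\varrho^2 ,
\]
so \eqref{hodo} is elliptic. The computation is local, and so applies to any $C^{1,\alpha}$ piece of free boundary on which $\p_yp<0$.

\section{Linear analysis for differences of solutions}

If $(\chi_i,p_i)$ are admissible, then $u=\chi_1-\chi_2$ and $w=p_1-p_2$ satisfy $uw\ge0$. For two solutions the pair $(u,w)$ solves a linear equation. We show that its positive part is a subsolution of the same equation.

\subsection{Kato's inequality}

\begin{prop}\label{kato}
Let $U$ be smooth on $[0,T]\times\overline{D_H}$ and vanish near $y=H$, and set $D_t=\p_t-U\cdot\nab$. Let $u,u_0,u_T$ be bounded, $w\in L^2_tH^1$, and $F\in L^2$. Assume that $uw\ge0$, and that $|u|\le C_0|w|$ near $y=0$. If
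\begin{equation}\label{kato1}
\int u_T\,\xi(T)-\int u_0\,\xi(0)\le\iint uD_t\xi-\nab w\cdot\nab\xi+F\xi
\end{equation}
for all smooth $\xi\ge0$, then \eqref{kato1} also holds with $u_T,u_0,u,w,F$ replaced by their positive parts.
\end{prop}
\begin{proof}
By approximation it is enough to consider $\xi>0$ with $\p_y\xi=0$ on $\p D_H$. Take $\mu$ so large that $\mu\xi\ge|D_t\xi|+|\Delta\xi|$. Let $\theta\in C_c^\infty((0,T)\times D_H)$ and $\theta_T\in C_c^\infty(D_H)$ have values in $[0,1]$, and put $f_1=\theta(\mu\xi-D_t\xi)$ and $f_2=\theta(\mu\xi-\Delta\xi)$. Let $A(t,z)$ be smooth and positive, with $A\ge c_0:=\min\{1,C_0^{-1}\}$ in a fixed strip along the bed. Let $\psi$ solve the backward parabolic problem
\[
E_1+AE_2=0,\qquad E_1=D_t\psi-\mu\psi+f_1,\quad E_2=\Delta\psi-\mu\psi+f_2,
\]
with Neumann conditions and $\psi(T)=\theta_T\xi(T)$. In terms of $L=\mu(1+A)-D_t-A\Delta$ the equation is $L\psi=\theta L\xi$, and $L\xi\ge0$. The maximum principle gives $0\le\psi\le\xi$.

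We claim that, if $\mu$ is large, then $\iint AE_2^2\le C$ with $C$ independent of $A$. Split $U=U_1+U_2$, where $U_1$ vanishes near $\p D_H$ and $U_2$ is supported in the strip. Put $E_1'=E_1+U_2\cdot\nab\psi$. Then
\[
\iint AE_2^2=-\iint E_1'\Delta\psi-\iint E_1'(f_2-\mu\psi)+\iint (U_2\cdot\nab\psi)E_2 .
\]
We integrate by parts and use the bound on $\psi$. The first term is at most $\frac12\norm{\nab\psi(T)}_{L^2}^2+(C_1-\mu)\iint|\nab\psi|^2+C$, and the second is at most $C$. The third is at most $\frac12\iint AE_2^2+C_1\iint|\nab\psi|^2$. Here $C_1$ depends only on $U$ and $c_0$, so the claim holds for $\mu\ge2C_1$.

Now use $\psi$ as the test function in \eqref{kato1}. Since $0\le\psi\le\xi$, we get
\begin{multline}\label{kato2}
\int u_T\theta_T\xi(T)-\int u_0^+\xi(0)\le\iint(w-Au)E_2+\mu\iint\big((u+w)^+-\theta(u+w)\big)\xi\\
+\iint\theta(uD_t\xi+w\Delta\xi)+F^+\xi .
\end{multline}
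The function $A_\ep=(|w|+\ep)/(|u|+\ep)$ lies in $L^2$, has a positive lower bound, and is at least $c_0$ near the bed. Since $uw\ge0$, it satisfies $(w-A_\ep u)^2/A_\ep\le\ep(|u|+|w|)$. By mollifying $A_\ep$ we can therefore make $\iint(w-Au)^2/A$ as small as we like. By the claim, the first term on the right of \eqref{kato2} may be dropped. Finally let $\theta\to\one_{\{u+w>0\}}$ and $\theta_T\to\one_{\{u_T>0\}}$.
\end{proof}

\subsection{Comparison principles}

\begin{cor}\label{comparison}
Let $(u,w)$ be the difference of two solutions, one of which covers the bed. Then $\int u^+(t)$ is nonincreasing. If $u(0)\le0$, then $u\le0$ and $w\le0$. Moreover, for $t_1<t_2$,
\begin{equation}\label{moment}
\Big[\int_Dyu^+\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_Du^+\le\int_{t_1}^{t_2}\!\!\int_{\Sigma_0}w^+,
\end{equation}
with equality if $u,w\ge0$.
\end{cor}
\begin{proof}
Suppose, say, that $p_2\ge c$ near the bed. At points there with $u\ne0$ we have $p_1=0$, so $|w|\ge c|u|$. After cutting off $V$ above the supports, we may apply Proposition \ref{kato} with $F=0$. The choices $\xi=1$ and $\xi=y$ give the monotonicity and \eqref{moment}; the equality case is \eqref{weak}. If $u^+=0$, then by density we may take $\xi=w^+$, which shows that $w^+=0$.
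\end{proof}

\begin{cor}\label{local}
Let $(u,w)$ be a subsolution minus a supersolution in an open set $\mathcal{O}\subset\{t<t_2\}$, for the same drift $U$. Then $\p_tu^+\le\di(\nab w^++u^+U)$ in $\mathcal{O}$. Suppose in addition that $u,w\le0$ near the parabolic boundary, meaning that for each $t'<t_2$ the support of $(u^+,w^+)$ meets $\{t\le t'\}$ in a compact subset of $\mathcal{O}$. Then $u,w\le0$ in $\mathcal{O}$.
\end{cor}
\begin{proof}
Let $\zeta\ge0$ be a cutoff of small support that equals one near a given point. The pair $(\zeta u,\zeta w)$, viewed in a cylinder $(0,T)\times D_H$, satisfies \eqref{kato1} with $u_0=u_T=0$ and with some $F\in L^2$ that vanishes near the point. This gives the first assertion. For the second, testing with functions of $t$ shows that $u^+=0$. Then $w^+(t)$ is subharmonic with compact support, so it vanishes.
\end{proof}

\section{Nonlinear analysis for the traveling wave system}

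\subsection{Existence and bounds}

One fixed point argument will produce both the waves and the dynamic solutions.

\begin{lem}\label{fixed}
Let $0<b<H$, $\varkappa\ge0$, and $U\in L^\infty(D_H)$. Let $\chi^\circ$ belong to $\mathcal{K}=\{0\le\chi\le1,\ \int_{D_H}\chi=b\}$. Then there is an admissible pair $(\chi,p)\in\mathcal{K}\times H^1(D_H)$ with
\begin{equation}\label{step}
\varkappa\int(\chi-\chi^\circ)\xi+\int(\nab p+\chi U)\cdot\nab\xi=0\quad\text{for all }\xi\in H^1(D_H).
\end{equation}
The norm $\norm{p}_{H^1}$ is bounded independently of $\varkappa$ and $\chi^\circ$.
\end{lem}
\begin{proof}
For $\chi\in\mathcal{K}$ let $P[\chi]$ be the mean zero solution $p$ of the Neumann problem \eqref{step}. The map $P$ is continuous from the weakly compact convex set $\mathcal{K}\subset L^2$ into $L^2$ with its norm topology. Assign to $\chi$ the set of maximizers of $\tilde\chi\mapsto\int\tilde\chi P[\chi]$ over $\mathcal{K}$. This set-valued map has nonempty convex values and a closed graph, so it has a fixed point $\chi$ by the Kakutani-Fan-Glicksberg theorem \cite{Gl}. By the bathtub principle there is a constant $c$ such that $p=P[\chi]-c$ satisfies $\chi=1$ on $\{p>0\}$ and $\chi=0$ on $\{p<0\}$.

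Taking $\xi=-p^-$ gives $\varkappa\int\chi^\circ p^-+\int|\nab p^-|^2=0$. So $p^-$ is constant, and it vanishes because $b>0$. Taking $\xi=p$ gives $\norm{\nab p}_{L^2}\le\norm{U}_{L^2}$. Finally, $p$ vanishes on a set of measure at least $H-b$, so Poincar\'e's inequality applies.
\end{proof}

We denote horizontal averages by a bar. For a wave we put $S(y)=\max_xp(x,y)$ and $y_*=\sup\{y:\bar p(y)>0\}$.

\begin{prop}\label{bounds}
A wave of mass $b$ exists for every $b>0$. There is $K=C_d\norm{V}_{L^\infty}$ such that every wave of mass $b$ has $p\in C^{1/2}$, with $p>0$ for $y<b-K$ and $\chi=0$ for $y>b+K$. Moreover,
\begin{equation}\label{avg}
\bar p'=-\bar\chi,\qquad \bar p\le-S\bar p',\qquad \bar p(y_*-r)\ge cr^{2d+1}\quad\text{for small }r>0 .
\end{equation}
\end{prop}
\begin{proof}
Let $(\chi,p)$ be admissible, have mass $b$, and solve \eqref{step} with $\varkappa=0$, $U=V$, and $H\ge1$. Testing with functions of $y$ gives $\bar p'=-\bar\chi$. As $p\le S\chi$, the second relation in \eqref{avg} follows.

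The function $\tilde p=p-\bar p$ satisfies $\int(\nab\tilde p+F)\cdot\nab\xi=0$ with $F=\chi V-\bar\chi e_n$. Take $\xi=\tilde p\,e^{-|y-y_0|/2}$ and use the horizontal Poincar\'e inequality, whose constant is one. This bounds the $H^1$ norm of $\tilde p$ on every slab of unit height by $C_d\norm{V}_{L^\infty}$. Local $W^{1,2n}$ estimates then give $\norm{\tilde p}_{C^{1/2}}\le K_0:=C_d\norm{V}_{L^\infty}$, uniformly in $H$.

If $\bar p(y)>K_0$, then $p(\cdot,y)>0$ and $\bar\chi(y)=1$. Since $\bar p$ is nonincreasing, it follows that $\bar p\le K_0$ for $y\ge b$. Where $0<\bar p\le K_0$ we have $S\le2K_0$, and $p(\cdot,y)\ge S/2$ on a ball of radius $(S/2K_0)^2$. Hence $S\le C_dK_0(\bar p/K_0)^{1/(2d+1)}$ there, and $\bar p\le-S\bar p'$ becomes
\[
\frac{d}{dy}(\bar p/K_0)^{1/(2d+1)}\le-\frac{c_d}{K_0}.
\]
So $\bar p$ and $\bar\chi$ vanish for $y>b+K_0/c_d$, and the third relation in \eqref{avg} holds. For large $H$ the pair given by Lemma \ref{fixed} thus extends by zero to a wave, and every wave solves \eqref{step} for large $H$. Finally $\bar p(y)=\int_y^\infty\bar\chi\ge b-y$, so $p>0$ for $y<b-K_0$.
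\end{proof}

\subsection{Uniqueness: proof of the first main theorem}\label{sec_wave_proof}

\begin{proof}[Proof of Theorem \ref{thm_wave}]
The first item is contained in Proposition \ref{bounds}.

\emph{Step 1: Waves are ordered.} Let $(u,w)$ be an arbitrary wave minus a wave that covers the bed. As in Corollary \ref{comparison}, $\int(\nab w^\pm+u^\pm V)\cdot\nab\xi\le0$ for all $\xi\ge0$. Replacing $\xi$ by $C-\xi$ shows that equality holds for all $\xi$. In particular, $\int u^\pm=\int_{\Sigma_0}w^\pm$. Near the bed $u^+=0$, so $w^+$ is a nonnegative harmonic function there with zero Neumann data. Hence either $w^+=0$ on $\Sigma_0$, or $w^+>0$ and $w^-=0$ on $\Sigma_0$. Thus $u^+=0$ or $u^-=0$, and by Corollary \ref{comparison} the waves are ordered according to their masses. This proves uniqueness and monotonicity in $b$. It also shows that $b\in\Bf$ implies $[b,\infty)\subset\Bf$.

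\emph{Step 2: Monotonicity in $y$.} Near the bed $p_*$ is smooth and positive, and $\p_yp_*=-1$ on $\Sigma_0$. For small $h>0$ let $(u,w)=(\chi_*,p_*)(\cdot+he_n)-(\chi_*,p_*)$. Then $u^+$ and $w^+$ have compact support in $D$. Since $V$ does not depend on $y$, Corollary \ref{local} gives $\di(\nab w^++u^+V)\ge0$. This distribution has compact support and integral zero, so it vanishes. Testing it with $y$ gives $u^+=0$, and then $w^+=0$.

\emph{Step 3: The depth threshold.} Let $(\chi,p)$ be a wave of mass $b\ge\Lambda$ and put $\Pi=p+y$. We test with $(c-\Pi)^+$. On $\{p=0\}$ we have $(\nab p+\chi V)\cdot\nab\Pi=\chi\ge0$. On $\{p>0\}$ this product is $|\nab\Pi|^2+\beta\cdot\nab_x\Pi$. The term containing $\gamma$ is a multiple of $\int\p_1(c-\Pi)^+=0$. Therefore
\begin{equation}\label{head}
\int_{\{p>0,\,\Pi<c\}}|\nab\Pi|^2\le\Lambda^2\,|\{p>0,\ \Pi<c\}|\quad\text{for all }c .
\end{equation}
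In particular $\int|\nab_x\Pi|^2\le\Lambda^2b$. Since $\bar\Pi\ge b$, the horizontal Poincar\'e inequality gives $|\{\Pi<b/2\}|\le4\Lambda^2/b$. Consider $f(x,y)=\frac12-\Pi(x,by)/b$ on $D_1$. The set $\{f>0\}$ lies in $\{y<\frac12\}$ and has measure at most $4\Lambda^2/b^2$. By \eqref{head}, and because $\nab\Pi=e_n$ on $\{p=0\}$, we have $\int_{\{f>\kappa\}}|\nab f|^2\le2(1+\Lambda)^2|\{f>\kappa\}|$ for $\kappa\ge0$. Lemma \ref{stamp} gives $f\le C_d(1+\Lambda)(\Lambda/b)^{2/n}$. This is less than $\frac12$ under the stated condition on $b$, and then $p>0$ on $\Sigma_0$.

The assertion about classical waves follows from Proposition \ref{classical}.
\end{proof}

\subsection{Global solutions of the dynamic problem}

\begin{prop}\label{global}
If $0\le\chi_0\le\one_{\{y<H_0\}}$, then there is a global solution with initial data $\chi_0$. Every such solution lies below each wave of mass at least $H_0+K$.
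\end{prop}
\begin{proof}
A wave $(\chi',p')$ of mass at least $H_0+K$ covers the bed and has $\chi'\ge\chi_0$. So the second assertion follows from Corollary \ref{comparison}.

For existence we may assume $\chi_0\ne0$. Choose $H$ so that $\chi'=0$ for $y>H-2$, and let $U$ be $V$ times a cutoff that equals one for $y<H-1$ and vanishes near $y=H$. Iterate Lemma \ref{fixed} with $\varkappa=1/\tau$, starting from $\chi_0$, and let $(\chi^\tau,p^\tau)$ be the piecewise constant interpolant with time step $\tau$. Then $p^\tau$ is bounded in $L^\infty_tH^1$, and $\norm{\chi^\tau(t)-\chi^\tau(s)}_{(H^1)^*}\le C(|t-s|+\tau)$. Along a sequence $\tau\to0$, the pressures converge weakly in $L^2_{loc}H^1$ and the saturations converge locally uniformly in time in $(H^1)^*$. So both the equation and the identity $\iint p^\tau(1-\chi^\tau)=0$ pass to the limit. The wave $(\chi',p')$ solves the same problem in $D_H$, so Proposition \ref{kato} gives $\chi\le\chi'$. Hence the limit is supported where $U=V$, and it extends by zero to a solution.
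\end{proof}

\section{Analysis of the free boundary}

\subsection{Flat fronts}

In this subsection $z=(x,y)\in\R^n$, $Q_r=(-r,0)\times B_r$, and constants depend only on $n$. A \emph{planar front} is a function $\ell=s(t)-\nu\cdot z$, where $|\nu|=1$ and $s$ is Lipschitz with speed $a(t)=s'(t)\in[\frac12,2]$. The pair $[\ell]=(\one_{\{\ell>0\}},a\ell^+)$ is a local solution with zero drift. We say that $(\chi,p)$ is \emph{$k$-close} to $\ell$ if $[\ell-k]\le(\chi,p)\le[\ell+k]$. For an admissible pair one checks directly that
\begin{equation}\label{criterion}
|p-a\ell^+|\le k\ \text{ and }\ \chi=0\text{ on }\{\ell<-k\}\quad\Longrightarrow\quad(\chi,p)\text{ is $3k$-close to }\ell .
\end{equation}
If $(\chi,p)$ is a local solution with drift $U$ and $U_0=U(t_0,z_0)$, then for $r,a_0>0$ the pair
\begin{equation}\label{rescale}
\Big(\chi,\frac{p}{ra_0}\Big)\Big(t_0+\frac{rt}{a_0},\ z_0+rz-\frac{rt}{a_0}U_0\Big)
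\end{equation}
is a local solution whose drift is $(U-U_0)/a_0$, evaluated at the same point.

\begin{thm}\label{flat}
There is $\ep_0>0$ such that the following holds for $0<\ep\le\ep_0$. Let $(\chi,p)$ be a local solution in $Q_1$ whose drift satisfies
\begin{equation}\label{smalldrift}
U(0,0)=0,\qquad|\nab_{t,z}U|\le\ep^2 .
\end{equation}
If $(\chi,p)$ is $\ep$-close to $t-y$, then in $B_{1/8}$ the weak limit of $\chi(t)$ as $t\uparrow0$ equals $\one_{\{y<f(x)\}}$, where $\norm{f}_{C^{1,1/2}}\le C\ep$.
\end{thm}

The proof rests on two lemmas. The first reduces the gap between two parallel fronts.

\begin{lem}\label{osc}
There are $\delta,\kappa\in(0,\frac12)$ with the following property. Let $\ell=s(t)-y$ be a planar front with $|s(0)|\le\delta$, and let $0<k\le\delta$. Let $(\chi,p)$ be a local solution in $Q_1$ with $|U|+|\di U|\le\delta k$ and $[\ell]\le(\chi,p)\le[\ell+k]$. Then in $Q_\kappa$ either $[\ell+\kappa k]\le(\chi,p)$ or $(\chi,p)\le[\ell+(1-\kappa)k]$.
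\end{lem}
\begin{proof}
We work in $\mathcal{O}=(-\tau,0)\times B_{3/4}$, and choose $\tau$, $\kappa$, and $\delta$ small in this order. In $\{\ell>0\}$ we have $\chi=1$. So for almost every $t$ the function $v=(p-a\ell)/(ak)$ satisfies $0\le v\le1$ and $|\Delta v|\le2\delta$ there.

Suppose first that $v(t,-e_n/2)\ge\frac12$ for at least half of the times in $(-\tau,0)$, and let $\omega(t)$ be the indicator function of this set of times. Harnack's inequality and Hopf's lemma give $c_0>0$ such that
\begin{equation}\label{hopf}
v\ge c_0\,\omega(t)\ell-C\delta\quad\text{in }\mathcal{O}\cap\{\ell>0\}.
\end{equation}
Put $\vartheta=1/(9n)$, $\mu=2c_0\tau/\vartheta$, and
\[
\phi=e^{-\ell}-1-\vartheta|z|^2,\qquad
\sigma=\mu\phi+\frac{c_0}{2}\int_{-\tau}^t\omega-L\mu(t+\tau)-\mu\tau .
\]
Then $\Delta\phi\ge\vartheta$ in $\mathcal{O}$. Consider the barrier with level function $\ell_1=\ell+k\sigma$ and pressure $p_1=a(1+c_0k\omega)\ell_1^+$. In \eqref{barrier} its bulk term is at least $k(\mu\vartheta/2-\delta)\ge0$. Its front term is at most
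\[
k\big(\tfrac12c_0\omega-L\mu-ac_0\omega+C\mu+C\delta\big),
\]
which is nonpositive for a suitable $L=L(n)$. So the barrier is a subsolution. We fix $\tau$ so that $(L+1)\mu\le c_0/16$.

Where $\ell\ge-Ck$ we have $\phi\le Ck-\vartheta|z|^2$. On this set, therefore, $\sigma\le-\mu\tau/2$ if $|z|\ge\frac12$ or if $t$ is close to $-\tau$. At such points $\ell_1>0$ implies $\ell>0$, and \eqref{hopf} gives
\[
p_1\le a\ell+ak(c_0\omega\ell+\sigma)\le a\ell+akv=p .
\]
By Corollary \ref{local} the barrier lies below $(\chi,p)$ in $\mathcal{O}$. In $Q_\kappa$ we have $\sigma\ge c_0\tau/4-c_0\tau/16-C(\kappa+\delta)\ge\kappa$. This is the first alternative.

Otherwise let $\omega$ be the indicator function of the remaining times. Then \eqref{hopf} holds for $1-v$, so that
\[
p\le a(\ell+k)-ac_0k\omega\ell+Ca\delta k\quad\text{in }\mathcal{O}\cap\{\ell>-k\}.
\]
By the same computation as before, $\ell_2=\ell+k-k\sigma$ and $p_2=a(1-c_0k\omega)\ell_2^+$ define a supersolution. Where $\ell\le-k$ we have $\chi=p=0$. Where $\ell>-k$, near the parabolic boundary, we have $\ell_2>0$ and
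\[
p_2\ge a(\ell+k)-ac_0k\omega\ell+ak(\mu\tau/2-Ck)\ge p .
\]
Corollary \ref{local} now yields the second alternative.
\end{proof}

\begin{lem}\label{improve}
There are $\rho,\ep_1\in(0,1)$ with the following property. Let $0<\ep\le\ep_1$, and let $(\chi,p)$ be a local solution in $Q_1$ satisfying \eqref{smalldrift}. Assume that it is $\ep$-close to a planar front $\ell$ with $|\ell(0,0)|\le\ep$ and $\frac34\le a\le\frac32$. Then in $Q_\rho$ it is $\rho^{3/2}\ep$-close to a planar front $\ell'$ whose normal and speed satisfy $|\nu'-\nu|+\norm{a'-a}_{L^\infty}\le C\ep$.
\end{lem}
\begin{proof}
Rotate so that $\ell=s(t)-y$. We use $(x,\ell)$ as spatial coordinates.

\emph{Step 1: A H\"older continuous displacement.} Let $X=(t,x,s(t))$ with $-\frac1{10}\le t\le0$ and $|x|\le\frac14$. We apply Lemma \ref{osc} repeatedly in the cylinders $X+Q_{\kappa^j/2}$, rescaled to unit size. This gives nested intervals $[h_j^-,h_j^+]\subset[-1,1]$ of length $2(1-\kappa)^j$ such that
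\[
[\ell+\ep h_j^-]\le(\chi,p)\le[\ell+\ep h_j^+]\quad\text{in }X+Q_{\kappa^j/2}.
\]
The rescaled gap lies between $\ep$ and $4\ep\kappa^{-j}$ and the rescaled drift is $O(\ep^2)$, so the iteration continues while $\kappa^j\ge C\ep$. Pick $h(t,x)$ in the last interval and define $\alpha$ by $\kappa^\alpha=1-\kappa$. Comparing overlapping cylinders shows that the values of $h$ at two points at distance $r$ differ by at most $C(r+\ep)^\alpha$. After an inf-convolution, which changes $h$ by $O(\ep^\alpha)$, we have $\norm{h}_{C^\alpha}\le C$ and, pointwise for $|\ell|<\frac14$,
\begin{equation}\label{holder}
\big[\ell+\ep h-C\ep(|\ell|+\ep)^\alpha\big]\le(\chi,p)\le\big[\ell+\ep h+C\ep(|\ell|+\ep)^\alpha\big].
\end{equation}
Here the brackets are formed with the speed $a$ of $\ell$.

\emph{Step 2: The linearized equation.} Let $v=(p-a\ell^+)/(a\ep)$. Then $|v|\le1$, $v=0$ for $\ell<-\ep$, and $|\Delta v|\le C\ep$ for $\ell>\ep$. Let $g$ be $h$ times a cutoff in $x$ that equals one for $|x|\le\frac15$, and let $\mathcal{P}g=e^{-\ell|D|}g$ be its Poisson extension. By \eqref{holder}, $v-\mathcal{P}g=O(\ep^\alpha)$ on $\{\ell=2\ep,\ |x|\le\frac15\}$. The maximum principle and odd reflection give
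\begin{equation}\label{split}
v=\mathcal{P}g+R+O(\ep^\alpha)\quad\text{for }|x|<\tfrac16,\ \ 2\ep<\ell<\tfrac16 ,
\end{equation}
where $R(t,\cdot)$ is harmonic and odd in $\ell$, with spatial derivatives of all orders bounded uniformly in $t$. Put $f=\p_\ell R|_{\ell=0}$.

The function $u=\chi-\one_{\{\ell>0\}}$ is supported in $|\ell|\le\ep$ and solves $\p_tu=\ep a\Delta v+\di(\chi U)$. By \eqref{holder}, $\int u\,d\ell=\ep h+O(\ep^{1+\alpha})$. Test the equation with $\psi(t,x)\zeta(\ell)$, where the cutoff $\zeta$ equals one near zero, and use \eqref{split} and Green's formula. We find that
\begin{equation}\label{lin}
\p_th=a(-|D|g+f)+O(\ep^\alpha)\quad\text{in the sense of distributions for }|x|<\tfrac16 .
\end{equation}

\emph{Step 3: Compactness.} We fix $\rho$ below. It suffices to show that any sequence of solutions with $\ep_j\to0$ has a subsequence along which the conclusion holds, with a constant $C$ that does not depend on the sequence. Pass to a subsequence so that $h_j\to h$ and $g_j\to g$ uniformly, while $a_j\rightharpoonup a$ and $a_jf_j\rightharpoonup F$ weakly-$*$. Then $\p_th+a|D|g=F$. By Lemma \ref{smoothing}, all spatial derivatives of $h$, $|D|g$, and $\p_th$ are bounded near the origin by constants depending only on $n$ and their order. Define
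\[
m_j(t)=(-|D|g+f_j)(t,0),\qquad\sigma_j(t)=h(0,0)+\int_0^ta_jm_j .
\]
Then $|m_j|\le C$, and $\sigma_j\to h(\cdot,0)$ uniformly near $t=0$. By Taylor's formula and \eqref{split}, in $Q_\rho$ we have
\[
h_j=\sigma_j(t)+\nab h(0,0)\cdot x+O(\rho^2)+o(1),\qquad
v_j=h_j+m_j(t)\ell_j+O(\rho^2)+o(1),
\]
the latter where $\ell_j>2\ep_j$. Let $\ell_j'$ be $\ell_j+\ep_j\sigma_j(t)+\ep_j\nab h(0,0)\cdot x$ divided by the length of its spatial gradient, which is $1+O(\ep_j^2)$. This is a planar front with speed $a_j'=a_j(1+\ep_jm_j)+O(\ep_j^2)$. Use the two expansions where $\ell_j>2\ep_j$, and the first one together with \eqref{holder} elsewhere. We see that the hypotheses of \eqref{criterion} hold for $\ell_j'$ in $Q_\rho$ with $k=\ep_j(C\rho^2+o(1))$. It remains to fix $\rho$ so that $6C\rho^2\le\rho^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Call $z_0$ wet, or dry, if $\chi=1$, or $\chi=0$, in $(0,z_0)+Q_r$ for some $r>0$. The wet and dry points form disjoint open sets, which contain $B_1\cap\{y<-\ep\}$ and $B_1\cap\{y>\ep\}$ respectively. Let $z_0\in B_{1/4}$ be neither wet nor dry. Apply \eqref{rescale} at $(0,z_0)$ with $r=\frac12$ and $a_0=1$. The new solution satisfies the hypotheses of Lemma \ref{improve} with $C\ep$ in place of $\ep$. Since the origin is neither wet nor dry, $k$-closeness to a front $\ell'$ near it forces $|\ell'(0,0)|\le k$. After dilating $Q_\rho$ to $Q_1$, the hypotheses therefore hold again with the parameter multiplied by $\rho^{1/2}$. The changes of speed and normal are summable, so the iteration never stops.

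We obtain a unit vector $\nu(z_0)=e_n+O(\ep)$ such that a point $z\in B_{1/4}$ is wet if $\nu\cdot(z-z_0)<-C\ep|z-z_0|^{3/2}$, and dry if $\nu\cdot(z-z_0)>C\ep|z-z_0|^{3/2}$. By connectedness, each vertical line with $|x|\le\frac18$ contains such a point $z_0$. The last estimate shows that it is unique and that these points form a graph with $C^{1,1/2}$ norm at most $C\ep$.
\end{proof}

\subsection{The crest of a traveling wave}

From now on $(\chi_*,p_*)$ is the wave of mass $b\in\Bf$.

\begin{prop}\label{crest}
There are a ball in $D$, with center $z_0$, and a smooth function $P$ on it such that $P(z_0)=0$, $\nab P\ne0$, and $(\chi_*,p_*)=(\one_{\{P>0\}},P^+)$ in the ball.
\end{prop}
\begin{proof}
The function $p_*$ is continuous and nonnegative, and $\Delta p_*=-\Delta\varphi$ where it is positive. So $p_*+C(y-y_*)^2$ is subharmonic for large $C$. By the maximum principle in slabs, $S(y)+C(y-y_*)^2$ is convex. Hence $a=\lim_{r\downarrow0}S(y_*-r)/r$ exists and is finite. If $a=0$, then the inequality $\bar p_*\le-S\bar p_*'$ gives $\bar p_*(y_*-r)=O(r^k)$ for every $k$. This contradicts \eqref{avg}, so $a>0$.

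Let $x_r$ maximize $p_*(\cdot,y_*-r)$, and set $(\chi_r,p_r)(z)=(\chi_*,p_*/r)((x_r,y_*)+rz)$. The functions $p_r$ are locally bounded, and $\Delta p_r$ is the divergence of a bounded field. So a subsequence converges locally uniformly. The limit $p_0$ is subharmonic, with $0\le p_0\le ay^-$ and $p_0(-e_n)=a$. The strong maximum principle gives $p_0=ay^-$. By \eqref{avg} we have $\chi_r=0$ for $y>0$, so $\chi_r\to\one_{\{y<0\}}$. The equation passes to the limit and reads $(a-1)\delta_0(y)=0$. Thus $a=1$.

Given $\ep>0$, the rescaling \eqref{rescale} at $(x_r,y_*)$ with $a_0=1$ therefore satisfies the hypotheses of Theorem \ref{flat} for some small $r$. So in a ball, $\chi_*$ is the indicator function of the region under a $C^{1,1/2}$ graph of slope $O(\ep)$. Then $p_*$ is $C^{1,1/2}$ up to the graph, and $(\nab p_*+V)\cdot N=0$ on it. For small $\ep$ we have $V\cdot N>0$, so $\p_yp_*<0$ on the graph. By Lemma \ref{bootstrap}(1) the graph is smooth, and so is $p_*$ up to it. Let $P$ be a smooth extension.
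\end{proof}

\section{Stability of traveling wave solutions}

By Proposition \ref{global} we may restrict attention to solutions that lie below a fixed wave $(\chi',p')\ge(\chi_*,p_*)$. They have bounded pressure, and they vanish for $y\ge H/2$ for some fixed $H$. Unless we say otherwise, constants in this section depend only on $d$, $V$, and these two waves. Until Section \ref{sec_stab_proof} the solutions need not have mass $b$.

\subsection{From integral to uniform estimates}

\begin{lem}\label{uniform}
If $\norm{\chi(0)-\chi_*}_{L^1}\le E$, then $\norm{p(t)-p_*}_{L^\infty}\le CE^{1/(2n+1)}$ for almost every $t\ge1$.
\end{lem}
\begin{proof}
Let $u=\chi-\chi_*$ and $w=p-p_*$. By Corollary \ref{comparison}, $\norm{u(t)}_{L^1}\le E$ for all $t$, so it suffices to consider $1<t<2$. For $\kappa\ge0$ the function $(w-\kappa)^+$ vanishes where $\chi<1$. Lemma \ref{complement} and the equation for the wave give $\int_{\{w>\kappa\}}|\nab w|^2\le\int_{\{w>\kappa\}}|uV|^2$. By Lemma \ref{stamp}, $w\le C\norm{u}_{L^{2n+1}}\le CE^{1/(2n+1)}$.

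For the lower bound we use a De Giorgi iteration. Put $\xi_*=(p_*-\kappa)^+$, $\xi=(p_*-p-\kappa)^+$, and
\[
I_\kappa(t)=\int(1-\chi)\xi_*,\qquad A_\kappa(t)=\int_{\{p_*>\kappa\}}(1-\chi)\le E .
\]
Lemma \ref{complement} applies to $\xi_*-\xi=\min\{p,\xi_*\}$. Hence
\[
I_\kappa'=\int(\nab w+uV)\cdot\nab\xi_*=\int(\nab w+uV)\cdot\nab\xi\le-\frac12\int|\nab\xi|^2+CA_\kappa .
\]
If $\kappa'>\kappa$, then $\xi\ge\kappa'-\kappa$ on $\{\chi<1,\ p_*>\kappa'\}$. The Sobolev embedding into $L^{2n/(n-1)}$ gives
\[
I_\kappa'+c(\kappa'-\kappa)^2A_{\kappa'}^{1-1/n}\le CA_\kappa,\qquad\text{while}\quad(\kappa'-\kappa)A_{\kappa'}\le I_\kappa\le CA_\kappa .
\]
Let $t_j=1-2^{-j}$, $\kappa_j=t_j\kappa$, and $J_j=\int_{t_j}^2A_{\kappa_j}\,dt$. Integrating against a cutoff in time, we obtain
\[
2^{-j}\kappa\sup_{(t_{j+1},2)}A_{\kappa_{j+1}}+4^{-j}\kappa^2\int_{t_{j+1}}^2A_{\kappa_{j+1}}^{1-1/n}\,dt\le C2^jJ_j .
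\]
So $J_{j+1}\le C32^j\kappa^{-2-1/n}J_j^{1+1/n}$. As $J_0\le2E$, it follows that $J_j\to0$ if $\kappa=CE^{1/(2n+1)}$ with $C$ large. Then $A_\kappa=I_\kappa=0$ on $(1,2)$, and the inequality for $I_\kappa'$ shows that $\xi=0$.
\end{proof}

Next we show that a region of low pressure drains in finite time.

\begin{lem}\label{drain}
Let $\zeta\in C^\infty(\T^d)$ be positive, with $\beta\cdot\nab\zeta<1$. There is $C_\zeta$ such that, for small $\ep$, if $p\le\ep$ in $\{t>t_0,\ y>\zeta\}$, then $\chi=0$ in $\{t>t_0+C_\zeta,\ y>\zeta+C_\zeta\ep\}$.
\end{lem}
\begin{proof}
Choose $c_0,c_1>0$ with $1-\beta\cdot\nab\zeta\ge2c_0$ and $c_1(1+|\nab\zeta|^2)\le c_0$. Put $s_1=4\ep/c_1$ and
\[
\ell=\zeta(x)-y+\max\{H+1-c_0(t-t_0),\,s_1\},\qquad f(s)=c_1s-As^2 .
\]
For $A$ large and then $\ep$ small, \eqref{barrier} shows that $(\one_{\{\ell>0\}},f(\ell^+))$ is a supersolution in $\mathcal{O}=\{t>t_0,\ \ell<s_1\}\subset\{y>\zeta\}$. Where $s_1/2\le\ell<s_1$ we have $f(\ell)\ge\ep\ge p$. For $t$ near $t_0$ the set $\mathcal{O}$ lies above $y=H$. Corollary \ref{local} gives $\chi=0$ in $\{\ell<0\}$.
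\end{proof}

\subsection{A Harnack inequality at the bed}

\begin{prop}\label{harnack}
There are $T_1,c,E_0>0$ with the following property. Let $(\chi,p)$ be a solution with $\norm{\chi(0)-\chi_*}_{L^1}=E$. Assume that either
\[
(+)\quad\chi(0)\ge\chi_*,\qquad\text{or}\qquad(-)\quad\chi(0)\le\chi_*\ \text{ and }\ E\le E_0 .
\]
Then $|p(t)-p_*|\ge cE$ on $\Sigma_0$ for almost every $t\ge T_1$.
\end{prop}
\begin{proof}
We treat both cases together, using the sign $\pm$. By Corollary \ref{comparison}, $w=\pm(p-p_*)\ge0$ and $\norm{\chi(t)-\chi_*}_{L^1}=E$ for all $t$. Let $m(t)=\int_{\Sigma_0}w$. Both $m$ and $E$ are bounded, and \eqref{moment} gives
\begin{equation}\label{mean}
\int_s^{s+T}m\,dt\ge(T-H)E\quad\text{for all }s,T\ge0 .
\end{equation}
Our task is to turn this averaged bound into a pointwise one.

\emph{Step 1: Constructions at the crest.} Let $B=B_r(z_0)$, where $r$ is small and $B_{3r}(z_0)$ lies in the ball of Proposition \ref{crest}. By \eqref{barrier}, the smooth function $\Delta P+\di V$ vanishes on $\{P\ge0\}$, and $|\nab P|^2+V\cdot\nab P$ vanishes on $\{P=0\}$. Hence in $B$
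\begin{equation}\label{residual}
|\Delta P+\di V|\le C(P^-)^2,\qquad\big||\nab P|^2+V\cdot\nab P\big|\le C|P| .
\end{equation}
Fix $A$ with $A|\nab P|^2\ge2+|\Delta P|$ in $B$, and put
\[
g(s)=e^{As}-1,\qquad\phi=A'\big(e^{-AP}-1-\vartheta|z-z_0|^2\big).
\]
We take $\vartheta$ small and then $A'$ large, so that $\Delta\phi\ge1$ in $B$ and $A'\vartheta r^2\ge8$. Fix $z_1\in B$ with $P(z_1)>0$ and $\phi(z_1)>-\frac14$. Fix a smooth domain $\mathcal{U}$ with $\{P>0\}\cap B_{3r/2}(z_0)\subset\mathcal{U}\subset\{P>0\}\cap B_{2r}(z_0)$, and a closed ball $B'\subset\mathcal{U}$ centered at $z_1$. Let $G$ equal one on $B'$, vanish on $\p\mathcal{U}$, and be harmonic in between. Then $G\le CP$ in $\mathcal{U}$ and, by Hopf's lemma, $G\ge cP$ in $B\cap\mathcal{U}$.

\emph{Step 2: From the bed to the crest.} Fix $\kappa>0$ so small that $\mathcal{N}=\{p_*>\kappa\}$ contains $\Sigma_0$ and $B'$. This set is connected, because $p_*$ is nonincreasing in $y$. For $t\ge1$ we have $\chi=1$ in $\mathcal{N}$. This is clear in case $(+)$, and in case $(-)$ it follows from Lemma \ref{uniform} if $E_0$ is small. So for almost every $t\ge1$ the function $w$ is harmonic in $\mathcal{N}$, with zero Neumann data on the bed. Harnack's inequality gives
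\begin{equation}\label{ellharnack}
c\,m(t)\le w(t,\cdot)\le C\,m(t)\quad\text{on }\Sigma_0\cup B' .
\end{equation}
For small $c'$ the function $\xi=(c'mG-w)^+$ belongs to $H_0^1(\mathcal{U}\setminus B')$, and $c'mG\le P$. Where $\xi>0$ we therefore have $w<p_*$, hence $p>0$ and $\chi=\chi_*=1$. Lemma \ref{complement} gives $\int\nab w\cdot\nab\xi=0$. Also $\int\nab G\cdot\nab\xi=0$, so $\xi=0$. Thus there is $c_2>0$ with
\begin{equation}\label{cresthopf}
w\ge c_2\,m(t)\,g(P)\quad\text{in }B\cap\{P>0\}.
\end{equation}
We decrease $c_2$ so that $c_2m\,g'\le\frac12$ on $[0,1+\sup_BP]$.

\emph{Step 3: The crest remembers.} We claim that there are $\tau,k_0,c_3>0$ such that, for $s\ge1$ and $0<k\le k_0$,
\begin{equation}\label{memory}
c_2\int_s^{s+\tau}m\,dt\ge k\quad\Longrightarrow\quad m\ge c_3k\ \text{ a.e. in }(s+\tau,s+2\tau).
\end{equation}
Choose $\omega(t)$ supported in $[s,s+\tau]$ with $0\le\omega\le c_2m$ and $\int\omega=k$. In $(s,s+2\tau)\times B$ consider the barrier given by
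\[
\ell=P\pm k\sigma,\qquad\sigma=\phi+\frac1k\int_s^t\omega-L(t-s)-\frac18,\qquad f(t,\ell)=\ell\pm\omega(t)g(\ell),
\]
where $\tau=1/(16L)$. Then $|\sigma|\le C$ independently of $L$, and $f$ is increasing in $\ell$. For small $k$ we have $\Delta g(\ell)\ge0$ and $A|\nab\ell|^2\ge1$. By \eqref{residual}, the bulk and front terms in \eqref{barrier} are respectively
\[
\pm\big(k\Delta\phi+\omega\Delta g(\ell)\big)+O(k^2)\qquad\text{and}\qquad\pm\big(\omega-A\omega|\nab\ell|^2-Lk\big)+O(k),
\]
with error bounds independent of $L$ and $\omega$. For $L$ large and $k_0$ small, the barrier is thus a subsolution in case $(+)$ and a supersolution in case $(-)$.

On the set $\{P>0\}\cup\{\ell>0\}$ we have $P\ge-Ck$. So on this set $\phi\le\frac1{16}$, and $\phi\le-1$ if $|z-z_0|\ge r/2$. Hence $\sigma\le0$ at its points near the parabolic boundary. There, in case $(+)$, the condition $\ell>0$ implies $P\ge\ell$, and \eqref{cresthopf} gives $f(t,\ell)\le f(t,P)\le p$. In case $(-)$ we have $\chi=p=0$ where $P\le0$. Where $P>0$ we have $\ell\ge P$ and $f(t,\ell)\ge f(t,P)\ge p$. So in both cases Corollary \ref{local} applies.

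For $s+\tau<t<s+2\tau$ we have $\sigma\ge\frac12$ near $z_1$. The comparison therefore yields $w(t,z_1)\ge k/2$, and \eqref{ellharnack} proves \eqref{memory}.

\emph{Step 4: Conclusion.} Let $T=J\tau\ge H+1$, with $J$ an integer, and let $s\ge1$. By \eqref{mean}, the integral of $m$ over one of the $J$ consecutive subintervals of $(s,s+T)$ of length $\tau$ is at least $E/J$. We apply \eqref{memory} at most $J$ times, each time with $k$ a small fixed multiple of $E$. This gives $m\ge cE$ almost everywhere in $(s+T,s+T+\tau)$. Since $s\ge1$ is arbitrary, \eqref{ellharnack} completes the proof.
\end{proof}

\subsection{Global stability: proof of the second main theorem}\label{sec_stab_proof}

\begin{proof}[Proof of Theorem \ref{thm_stab}]
Existence was shown in Proposition \ref{global}. Let $(\chi,p)$ be any solution with data $\chi_0$, and put $u=\chi-\chi_*$ and $w=p-p_*$. The masses agree, so $E(t)=\int u^+=\int u^-$. This function is nonincreasing.

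\emph{Step 1: An overlap inequality.} Fix $t_0\ge0$, let $T=T_1+H+1$, and write $E=E(t_0)$ and $\mathcal{D}=E(t_0)-E(t_0+T)$. Let $(\chi_1,p_1)$ be a solution that starts at time $t_0$ from $\max\{\chi(t_0),\chi_*\}$. It lies above the wave. So it covers the bed, and hence also lies above $(\chi,p)$. Therefore $u_1=\chi_1-\chi_*\ge u^+$ and $w_1=p_1-p_*\ge w^+$. Moreover $\int(u_1-u^+)\le\mathcal{D}$ on $[t_0,t_0+T]$. We subtract the inequality \eqref{moment} for $(u,w)$ from the corresponding equality for $(u_1,w_1)$, and obtain
\begin{equation}\label{overlap}
\int_{t_0}^{t_0+T}\!\!\int_{\Sigma_0}(w_1-w^+)\le(H+T)\,\mathcal{D}.
\end{equation}
By Proposition \ref{harnack}, $w_1\ge cE$ on $Z=(t_0+T_1,t_0+T)\times\Sigma_0$.

\emph{Step 2: Convergence.} On the part of $Z$ where $w<0$, the integrand in \eqref{overlap} is at least $cE$. As $w^-$ is bounded, $\mathcal{D}\ge cE\iint_Zw^-$. On the other hand, \eqref{moment} for $(-u,-w)$ gives $\iint_Zw^-\ge(H+1)(E-\mathcal{D})-HE$. Since $E\le b$, we conclude that $\mathcal{D}\ge cE^2$. So $E(t)\to0$, uniformly over the solutions considered.

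Now apply Lemma \ref{uniform}, and then Lemma \ref{drain} with $\zeta=y_*$. There is $T_0$, which depends on the initial data only through $H_0$, such that for $t\ge T_0$ the solution covers the bed and vanishes above $y_*+1$. From that time on we may choose the dominating wave $(\chi',p')$, and with it all constants, independently of $H_0$. We enlarge $T_0$ so that $E(T_0)\le E_0$.

\emph{Step 3: The rate.} Let $t_0\ge T_0$, and let $(\chi_2,p_2)$ be a solution that starts at time $t_0$ from $\min\{\chi(t_0),\chi_*\}$. It lies below both $(\chi,p)$ and the wave, since both cover the bed. So $w_2=p_*-p_2\ge w^-$, and \eqref{overlap} holds for $w_2-w^-$ as well. By Proposition \ref{harnack}, $w_2\ge cE$ on $Z$. At each point of $Z$ one of $w^+$ and $w^-$ vanishes, so
\[
(w_1-w^+)+(w_2-w^-)\ge cE\quad\text{on }Z .
\]
Integration gives $\mathcal{D}\ge cE$, that is, $E(t_0+T)\le(1-c)E(t_0)$ for all $t_0\ge T_0$. This proves the first estimate in \eqref{decay}. The second follows from Lemma \ref{uniform}, after dividing $\lambda$ by $2n+1$.
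\end{proof}

\subsection{Eventual smoothness: proof of the third main theorem}\label{sec_smooth_proof}

\begin{proof}[Proof of Theorem \ref{thm_smooth}]
By Proposition \ref{classical} and Theorem \ref{thm_wave}, $\chi_*=\one_{\Omega_{\eta_*}}$. By Lemma \ref{bootstrap}(1), $\eta_*$ is smooth. On its graph we have $1-\beta\cdot\nab\eta_*=V\cdot N=-\nab p_*\cdot N>0$. So Lemma \ref{drain} applies with $\zeta=\eta_*$. Together with \eqref{decay}, it shows that for every $\delta>0$ and all large $t$,
\begin{equation}\label{sandwich}
|p-p_*|\le\delta\quad\text{in }D,\qquad\chi=0\quad\text{for }y>\eta_*+\delta .
\end{equation}
In particular $\chi=1$ where $p_*>\delta$.

Let $z_0\in\Sigma_{\eta_*}$, let $\nu$ be the upward unit normal there, and let $a_0=|\nab p_*(z_0)|=V(z_0)\cdot\nu$. Under \eqref{rescale} the pressure $p_*$ becomes $(t-\nu\cdot z)^++O(r)$ in $Q_1$, and the new drift has gradient $O(r)$. We fix a small $\ep$, then $r$, and then $\delta$, uniformly in $z_0$. By \eqref{sandwich} and \eqref{criterion}, Theorem \ref{flat} applies after a rotation at $(t_0,z_0)$ for all large $t_0$. The resulting graphs have slope $O(\ep)$ over the tangent planes of $\Sigma_{\eta_*}$. So for all large $t$ we have $\chi(t)=\one_{\Omega_{\eta(t)}}$, with $\eta(t)$ bounded in $C^{1,1/2}(\T^d)$.

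Fix $\alpha\in(0,\frac12)$. By weak continuity and compactness, $\eta\in C_tC^{1,\alpha}$. By \eqref{decay} and interpolation, $\eta(t)\to\eta_*$ in $C^{1,\alpha}$. For almost every $t$ the pressure vanishes outside $\Omega_{\eta(t)}$, solves $\Delta p=-\Delta\varphi$ inside, and has $\p_yp=-1$ on the bed. Hence $q=p+y+\varphi$ solves the elliptic problem in \eqref{muskat}. Using functions of $(t,x)$ in \eqref{weak}, we find that $\p_t\eta=\gamma\p_1\eta-N\cdot\nab q$. By Schauder estimates the right side is continuous, so $\eta$ is classical. The same estimates show that $\p_yp\le-c<0$ in the fluid for large $t$.

Lemma \ref{bootstrap}(2) now bounds $\eta(t)$ in every Sobolev space for $t\ge T$. All times and constants above depend on the data only through $H_0$. To finish, apply \eqref{decay} and the inequality $\norm{f}_{H^s}^2\le C\norm{f}_{L^1}\norm{f}_{H^{2s+d}}$ to $f=\eta(t)-\eta_*$.
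\end{proof}

\appendix

\section{Analytic tools}

We first recall Stampacchia's level set estimate; see \cite[Chapter II, Appendix B]{KS}.

\begin{lem}\label{stamp}
Let $f\in H^1(D_H)$ and $F\in L^r(D_H)$ with $n<r\le\infty$. Suppose that $|\{f>0\}|\le H/2$ and that $\int_{\{f>\kappa\}}|\nab f|^2\le\int_{\{f>\kappa\}}F^2$ for all $\kappa\ge0$. Then $f\le C(n,r,H)\norm{F}_{L^r}|\{f>0\}|^{1/n-1/r}$.
\end{lem}

The next lemma gives local smoothing in space for the linearized front equation.

\begin{lem}\label{smoothing}
Let $a(t)\in[\frac12,2]$ be measurable, let $B\subset\R^d$ be a ball, and let $g\in L^\infty(-T,0;L^2(\R^d))$. Suppose that $\p_tg+a|D|g=F$ in $(-T,0)\times B$, where $F$ and all its spatial derivatives are bounded. Then all spatial derivatives of $g$, $|D|g$, and $\p_tg$ are bounded in $(-T/2,0)\times\frac12B$ in terms of these data.
\end{lem}
\begin{proof}
For a cutoff $\zeta$ supported in $(-T,0]\times B$ we have
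\[
(\p_t+a|D|)(\zeta g)=\zeta F+(\p_t\zeta)g+a\,[\,|D|,\zeta\,]g .
\]
The commutator has order zero, and the kernel of $|D|$ is smooth off the diagonal. So if $g\in L^2_tH^k$ near the support of $\zeta$, then the right side lies in $L^2_tH^k(\R^d)$. The Fourier transform in $x$ then gives $\zeta g\in L^2_tH^{k+1}\cap L^\infty_tH^k$. Induction on $k$ proves the bounds for $g$. Those for $|D|g$ follow from the same property of the kernel, and those for $\p_tg$ from the equation.
\end{proof}

Finally we pass from $C^{1,\alpha}$ to $C^\infty$.

\begin{lem}\label{bootstrap}
Let $0<\alpha\le\frac12$.
\begin{enumerate}
\item Suppose that in a ball a wave has $\chi=\one_{\{y<f(x)\}}$, where $f\in C^{1,\alpha}$ and $\p_yp<0$ on the graph. Then $f$ is smooth, and $p$ is smooth up to the graph.
\item Let $\eta$ be a classical solution on $[t_0,t_0+1]$ with $\eta\ge c$, $\norm{\eta(t)}_{C^{1,\alpha}}\le C$, and $\p_yp\le-c$ in the fluid. Then $\norm{\eta(t_0+1)}_{H^s}\le C_s$ for every $s$, where $C_s$ depends only on $s,\alpha,c,C,d$, and $V$.
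\end{enumerate}
\end{lem}
\begin{proof}
In the first case \eqref{hodo} is a quasilinear elliptic equation with smooth coefficients and a conormal boundary condition, and $Y\in C^{1,\alpha}$. Horizontal difference quotients and Schauder estimates give $\nab_xY\in C^{1,\alpha}$. The equation then gives $Y\in C^{2,\alpha}$, and iteration gives $Y\in C^\infty$.

In the second case $Y(t)$ is bounded in $C^{1,\alpha}$ on a fixed strip $0\le\varrho\le\varrho_0$. By interior regularity it is bounded in every $C^k$ for $\varrho_0/2\le\varrho\le\varrho_0$. Suppose that $\nab Y$ is bounded in $L^2_{t,\varrho}H^s_x$ on some interval $(t_1,t_0+1)$, with $s>0$. This holds initially for $s<\alpha$. Let $\Delta_j$ be the Littlewood-Paley blocks in $x$. We use Bony's paralinearization theorem \cite[Chapter 2]{BCD}: if $\Phi$ is smooth and $v\in H^s\cap C^\alpha$, then $\Phi(v)-T_{\Phi'(v)}v$ has $H^{s+\alpha}$ norm at most $C(\norm{v}_{C^\alpha})(1+\norm{v}_{H^s})$. Together with the commutator estimate for a paraproduct with $C^\alpha$ coefficient, it gives
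\[
\Delta_j\mathcal{A}(x,\nab Y)=\mathcal{A}'(x,\nab Y)\nab\Delta_jY+R_j,\qquad\sum_j2^{2j(s+\alpha)}\norm{R_j}_{L^2_x}^2\le C\big(1+\norm{\nab Y}_{H^s_x}^2\big).
\]
Take $\xi=\zeta(\varrho)^2\Delta_j^2Y$ in \eqref{hodo}, where the cutoff $\zeta$ equals one for $\varrho\le\varrho_0/2$. By ellipticity,
\[
\frac{d}{dt}\norm{\Delta_j\eta}_{L^2}^2+c\iint\zeta^2|\nab\Delta_jY|^2\le C\iint|R_j|^2+C\iint_{\{\varrho>\varrho_0/2\}}|\Delta_jY|^2 .
\]
Multiply by $2^{2j(s+\alpha)}$ and by a cutoff in time, integrate, and sum over $j$. The term produced by the time cutoff is controlled, because $\eta\in L^2_tH^{s+1/2}$ by the trace theorem. On any interval $(t_2,t_0+1)$ with $t_2>t_1$ we thus bound $\eta$ in $L^\infty_tH^{s+\alpha}$ and $\nab Y$ in $L^2_{t,\varrho}H^{s+\alpha}_x$. Finitely many iterations reach any given $s$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AK} T. Alazard, H. Koch. The Hele-Shaw semi-flow. arXiv:2312.13678.

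\bibitem{AKY} D. Alexander, I. Kim, Y. Yao. Quasi-static evolution and congested crowd transport. \emph{Nonlinearity} \textbf{27} (2014).

\bibitem{Alt} H. W. Alt. Str\"omungen durch inhomogene por\"ose Medien mit freiem Rand. \emph{J. Reine Angew. Math.} \textbf{305} (1979).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin. \emph{Fourier analysis and nonlinear partial differential equations.} Springer, 2011.

\bibitem{BaN} S. A. Banihashemi, H. Q. Nguyen. On large periodic traveling wave solutions to the free boundary Stokes and Navier-Stokes equations. arXiv:2601.14085.

\bibitem{BKS} H. Brezis, D. Kinderlehrer, G. Stampacchia. Sur une nouvelle formulation du probl\`eme de l'\'ecoulement \`a travers une digue. \emph{C. R. Acad. Sci. Paris} \textbf{287} (1978).

\bibitem{BN} J. Brownfield, H. Q. Nguyen. Slowly traveling gravity waves for Darcy flow: existence and stability of large waves. \emph{Comm. Math. Phys.} \textbf{405} (2024). arXiv:2312.07446.

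\bibitem{Car} J. Carrillo. On the uniqueness of the solution of the evolution dam problem. \emph{Nonlinear Anal.} \textbf{22} (1994).

\bibitem{CG} H. A. Chang-Lara, N. Guillen. From the free boundary condition for Hele-Shaw to a fractional parabolic equation. arXiv:1605.07591.

\bibitem{DS} D. De Silva. Free boundary regularity for a problem with right hand side. \emph{Interfaces Free Bound.} \textbf{13} (2011).

\bibitem{DGN} H. Dong, F. Gancedo, H. Q. Nguyen. Global well-posedness for the one-phase Muskat problem. \emph{Comm. Pure Appl. Math.} \textbf{76} (2023).

\bibitem{DGN3} H. Dong, F. Gancedo, H. Q. Nguyen. Global well-posedness for the one-phase Muskat problem in 3D. arXiv:2308.14230.

\bibitem{Gil} G. Gilardi. A new approach to evolution free boundary problems. \emph{Comm. Partial Differential Equations} \textbf{4} (1979).

\bibitem{Gl} I. L. Glicksberg. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proc. Amer. Math. Soc.} \textbf{3} (1952).

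\bibitem{Igb} N. Igbida. $L^1$-theory for Hele-Shaw flow with linear drift. arXiv:2105.00182.

\bibitem{KZ} I. Kim, Y. P. Zhang. Regularity of Hele-Shaw flow with source and drift. arXiv:2210.14274.

\bibitem{KN} D. Kinderlehrer, L. Nirenberg. Regularity in free boundary problems. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) \textbf{4} (1977).

\bibitem{KS} D. Kinderlehrer, G. Stampacchia. \emph{An introduction to variational inequalities and their applications.} Academic Press, 1980.

\bibitem{LT} G. Leoni, I. Tice. Traveling wave solutions to the free boundary incompressible Navier-Stokes equations. \emph{Comm. Pure Appl. Math.} \textbf{76} (2023).

\bibitem{MRS} B. Maury, A. Roudneff-Chupin, F. Santambrogio. A macroscopic crowd motion model of gradient flow type. \emph{Math. Models Methods Appl. Sci.} \textbf{20} (2010).

\bibitem{Ng} H. Q. Nguyen. Large traveling capillary-gravity waves for Darcy flow. arXiv:2311.01299.

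\bibitem{NP} H. Q. Nguyen, B. Pausader. A paradifferential approach for well-posedness of the Muskat problem. \emph{Arch. Ration. Mech. Anal.} \textbf{237} (2020).

\bibitem{NS} H. Q. Nguyen, N. Stevenson. On large periodic traveling surface waves in porous media. arXiv:2601.11800.

\bibitem{NT} H. Q. Nguyen, I. Tice. Traveling wave solutions to the one-phase Muskat problem: existence and stability. \emph{Arch. Ration. Mech. Anal.} \textbf{248} (2024).

\bibitem{PQV} B. Perthame, F. Quir\'os, J. L. V\'azquez. The Hele-Shaw asymptotics for mechanical models of tumor growth. \emph{Arch. Ration. Mech. Anal.} \textbf{212} (2014).

\bibitem{STT} R. Schwab, S. Tu, O. Turanova. Well-posedness for viscosity solutions of the one-phase Muskat problem in all dimensions. arXiv:2404.10972.

\bibitem{Zh} Y. P. Zhang. $C^1$-regularity of the free boundary for Hele-Shaw flow with source and drift. arXiv:2604.26906.

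\end{thebibliography}

\end{document}
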